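\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\Whit}{\on{Whit}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\uHom}{\underline{\on{Hom}}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\BunN}{\overline{\on{Bun}}_{N,\infty x}}
\newcommand{\BunB}{\overline{\on{Bun}}_{B^-}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\IC}{\on{IC}}
\newcommand{\Conf}{\on{Conf}}
\newcommand{\ind}{\on{ind}}
\newcommand{\PhiH}{\Phi^{\on{Hecke}}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\CW}{\mathcal{W}}
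\newcommand{\CM}{\mathcal{M}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\BD}{\mathbb{D}}

\begin{document}

\title{The ``small'' FLE by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

\ssec{The small FLE}

\sssec{}
The fundamental local equivalence (FLE) of quantum geometric Langlands theory relates twisted Whittaker sheaves for a reductive group $G$ to representations of a quantum group. When the twisting parameter $q$ takes values in roots of unity, Gaitsgory and Lysenko \cite{GL} proved a version that corresponds to the small quantum group. This paper gives a short proof of their theorem.

\sssec{}
Let $H$ be the metaplectic dual group and $T_H$ its maximal torus. The category $\Rep(H)$ acts by Hecke functors on the twisted Whittaker category $\Whit$. There is a Jacquet functor
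$$\Phi:\Whit\to\Omega\on{-FactMod},$$
where the factorization algebra $\Omega$ is the Jacquet image of the vacuum. It turns Hecke functors into translations, and so extends to a functor
$$\PhiH:\Whit\underset{\Rep(H)}\otimes\Rep(T_H)\to\Omega\on{-FactMod}.$$
The main theorem of \cite{GL} asserts that $\PhiH$ is an equivalence once the target is renormalized.

\ssec{What is proved here?}

\sssec{}
Theorem \ref{t:main} is this assertion, for every reductive group and every geometric metaplectic datum. No non-degeneracy condition on $q$ is needed.

In \cite{GL} the target is rewritten by means of an isomorphism between $\Omega$ and an explicit perverse sheaf $\Omega_q^{\on{small}}$. That isomorphism is a separate theorem. It rests on an estimate proved in \cite{Ly1} when the order of $q$ is large enough, and in \cite{Ga4} under a weaker hypothesis. We neither use nor reprove it. Whenever it holds, Theorem \ref{t:main} becomes \cite[Theorem 19.2.5]{GL}.

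\sssec{}
From \cite{GL} we take the construction of the two categories and of the functor, without which there is no statement. Of the Hecke structure on $\Phi$ we use only its existence.

We work with the global definitions of $\Whit$ and $\Phi$, which go back to \cite{FGV,Ga1,Ly1}. They agree with the definitions on the affine Grassmannian by the comparison theorems of \cite{Ga2,Ga3}; the twisted form of this dictionary is in \cite[Sects. 7.4 and 20.3]{GL}.

The main outside results in the proof are the metaplectic Satake equivalence, the \emph{untwisted} Casselman--Shalika formula, the decomposition theorem, and the known intersection cohomology of Zastava spaces.

\ssec{How is it proved?}

\sssec{}
The proof in \cite{GL} builds baby Verma objects in the source of $\PhiH$ and computes their images. It passes through a Steinberg theorem, a change of $G$ by an isogeny, the Drinfeld--Pl\"ucker formalism, and metaplectic versions of results of \cite{ABBGM,AB} on Iwahori-equivariant sheaves. It also has to show that the Hecke structure on $\Phi$ is compatible with Verdier duality. None of these steps occurs below.

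\sssec{}
We argue as follows.

\begin{itemize}
\item The abelian Whittaker category has enough projective and injective objects of finite length.

\item The functor $\PhiH$ is injective on Hom spaces between Whittaker perverse sheaves. The reason is that the connected group $H$ preserves every two-sided ideal of a semisimple algebra on which it acts.

\item For $P$ projective and $I$ injective there are no higher Ext's on either side. If $V^\gamma\in\Rep(H)$ has a very dominant highest weight, then
$$\dim\Hom(\Phi P,\Phi I)=\dim\Hom(P\star V^\gamma,I\star V^\gamma).$$
An elementary bound on tensor product multiplicities shows that this number is at most the dimension of the Hom space in the source of $\PhiH$.
\end{itemize}

\sssec{}
Since only dimensions are compared, the isomorphisms that compute them need not be compatible with one another. We do need $\Phi$ to commute with Verdier duality. We deduce this directly from the decomposition $\mathfrak g=\mathfrak n\oplus\mathfrak b^-$, in place of the acyclicity theorem of \cite{Ca} and the factorization argument used in \cite{GL}.

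\ssec{Where the ideas come from}

\sssec{}
Besides \cite{GL}, the closest earlier work is Lysenko's paper \cite{Ly1}. In the $\ell$-adic setting and under its hypotheses, it contains the exactness of the Hecke functors and of $\Phi$, the commutation of $\Phi$ with duality, and the semisimplicity of $\Phi$ on irreducible objects. We prove these facts again, but they are not new. Formula \eqref{e:conv} is from \cite{FGV}, and the surjections of Sect. \ref{ss:proj} have an Iwahori prototype in \cite{ABBGM}.

\sssec{}
Combining faithfulness with a dimension count is a familiar method, see \cite{So,AB}. Projective objects are constructed in a geometric model for Frobenius kernels in \cite{AR}. They are used together with rigidity of the fusion product to prove an equivalence with factorization modules in \cite{TY}. What we add is the count for the functor $\Phi$, and the short arguments that make it possible.

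The FLE with Kac--Moody modules is treated by other methods in \cite{CDR}, and an Iwahori analog of the present theorem is proved in \cite{Ya}. We know of no other proof of the theorem of \cite{GL}.

\ssec{Organization of the paper}

Sect. \ref{s:statement} recalls the definitions and states the theorem. Sect. \ref{s:Hecke} produces projective and injective objects. Sect. \ref{s:Jacquet} computes the fibers of $\Phi$, and Sect. \ref{s:proof} carries out the count. The Appendix recalls the proof of the one fact about Zastava spaces that we need.

\ssec{Conventions}

\sssec{Sheaves}
The ground field $k$ and the coefficient field $\e$ are algebraically closed, and $\on{char}\e=0$. As in the body of \cite{GL}, the sheaf theory has an Artin--Schreier sheaf $\chi$. Thus we use $\ell$-adic sheaves if $\on{char}k>0$ and D-modules if $\on{char}k=0$. (For the other sheaf theories, the Appendix of \cite{GL} substitutes Kirillov models, which lead back to D-modules by the Lefschetz principle and Riemann--Hilbert. We have nothing to add to that reduction.)

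We write $\RHom$ for the complex of maps and $\Hom$ for its $H^0$. Gerbes over points are tacitly trivialized.

\sssec{Weights}
Let $\Lambda\supset\Lambda^+$ be the coweights and the dominant coweights of $G$, with the usual order $\le$ and a Weyl-invariant Euclidean norm. The notation $\lambda\gg0$ means that the pairings of $\lambda$ with all simple roots are large enough.

The weight lattice $\Lambda_H$ of $H$ is the kernel of the bilinear form $b$ attached to $q$. It has finite index in $\Lambda$, and the positive roots of $H$ are positive multiples of the positive coroots of $G$. For $\gamma\in\Lambda_H^+=\Lambda_H\cap\Lambda^+$, let $V^\gamma$ be the irreducible $H$-module of highest weight $\gamma$. Weight spaces are written $V(\eta)$.

Let $\wp$ be the Kostant partition function of $H$, extended by zero to $\Lambda$. For fixed $\beta$,
\begin{equation}\label{e:Kostant}
\dim V^\gamma(\gamma-\beta)=\wp(\beta)\qquad(\gamma\gg0).
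\end{equation}

\sssec{The decomposition theorem}\label{sss:DT}
Consider the middle extension of a rank one local system that is the product of one of finite order and a pullback of $\chi$. Its direct image under a projective morphism is a direct sum of shifted irreducible perverse sheaves (\cite{BBD}; for D-modules, \cite{Mo}). Semisimplicity of a perverse sheaf can be tested on a smooth cover, so we may apply this over stacks and in the presence of gerbes.

\section{The categories and the functor}\label{s:statement}

This section fixes notation and states the theorem.

\ssec{The Whittaker side}

\sssec{}
Let $X$ be a smooth projective curve with a point $x$. The metaplectic datum gives gerbes $\mathcal G^G$ on $\Bun_G$ and $\mathcal G^T$ on $\Bun_T$, of finite order prime to $\on{char}k$.

Let $\BunN$ classify $G$-bundles with a generalized reduction to $N$, twisted by $\omega^\rho$, with any pole at $x$. (If $[G,G]$ is not simply connected, generalized reductions are understood as in \cite[Sect. 7]{Sch}.) The category $\Whit$ consists of the $\mathcal G^G$-twisted sheaves on $\BunN$ that are equivariant, against $\chi$, under modifications of the $N$-bundle at points of $X-x$ where the reduction is genuine.

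\sssec{}
The following facts are standard \cite{FGV,Ga1,Ly1}. For $\lambda\in\Lambda^+$, consider the stratum where the reduction has pole exactly $\lambda$ at $x$ and is genuine elsewhere. It is smooth and affinely embedded. Its Whittaker category is $\on{Vect}$, generated by a pullback of $\chi$. All other strata carry no Whittaker sheaves. We obtain the perverse $!$-, middle and $*$-extensions
$$\Delta_\lambda\twoheadrightarrow L_\lambda\hookrightarrow\nabla_\lambda,$$
and $L_0=\nabla_0$. For non-dominant $\lambda$ these symbols mean $0$.

The perverse objects of finite length are compact and generate $\Whit$. They form a highest weight category $\CW$ with poset $\Lambda^+$, whose Ext groups are those of $\Whit$, see \cite[Sects. 3.2, 3.3]{BGS}. Each compact $F$ has a finite \emph{Cousin filtration}, with graded pieces
$$\RHom(\Delta_\nu,F)\otimes\nabla_\nu,\qquad\nu\in\Lambda^+.$$

\sssec{}
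The metaplectic Satake equivalence \cite{FL,Re,GL0} defines the Hecke action $F\mapsto F\star V$. For finite-dimensional $V$, the functors $-\star V$ and $-\star V^*$ are adjoint on both sides.

Verdier duality $\BD$ takes $\CW$ to the same category for the inverse gerbe and character. It exchanges $\Delta_\lambda$ and $\nabla_\lambda$, and $\BD(F\star V^\gamma)\simeq\BD(F)\star V^\gamma$. Everything we prove applies to the inverse parameters too.

\sssec{}
Put $\bC=\Whit\otimes_{\Rep(H)}\Rep(T_H)$. Let $\ind:\Whit\to\bC$ be the natural functor, and let $\langle\eta\rangle$ denote the action of the character $\eta\in\Lambda_H$. Since $\Rep(H)$ is rigid, the objects $\ind A\langle\eta\rangle$ with $A\in\CW$ are compact generators of $\bC$, and
\begin{equation}\label{e:HomC}
\RHom_\bC(\ind A,\ind B\langle\eta\rangle)\simeq
\bigoplus_{V\in\on{Irr}(H)}\RHom(A,B\star V)\otimes V(\eta)^*
\end{equation}
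for $A,B\in\CW$, see \cite[Chapter 1, Sect. 9]{GR}.

\ssec{The factorization side}

\sssec{}
Let $\Conf_{\infty x}$ be the ind-scheme of divisors $\mu x-\sum_j\beta_jx_j$, where $\mu\in\Lambda$, $\beta_j>0$ and $x_j\ne x$. Let $\Conf$ be the scheme of nonzero divisors with all coefficients $\le0$. Both carry gerbes that come from $\mathcal G^T$.

The compactified Zastava space is the open part
$$\CZ\subset\BunN\underset{\Bun_G}\times\BunB$$
where the two reductions are transversal at the generic point of $X$. We have maps
$$\Conf_{\infty x}\xleftarrow{\ v\ }\CZ\xrightarrow{\ \delta\ }\BunN\times\BunB.$$
Here $v$ records the failure of transversality, and it is projective once the pole at $x$ is bounded.

\sssec{}
The gerbe $\mathcal G^T\otimes(\mathcal G^G)^{-1}$ on $\BunB$ is trivialized over $\Bun_{B^-}$. Let $\IC$ be the twisted middle extension of the constant perverse sheaf. With $d=\dim\Bun_G$, put
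$$\CK(F)=\delta^!(F\boxtimes\IC)[d],\qquad\Phi(F)=v_*\CK(F).$$
Let $\Phi_\mu(F)$ be the $!$-fiber of $\Phi(F)$ at $\mu x$. If $F$ is supported where the pole is $\le\lambda$, then $\Phi(F)$ is supported where $\mu\le\lambda$.

The restriction $\Omega$ of $\Phi(L_0)$ to $\Conf$ does not depend on $x$. By its construction in \cite{GL}, $\Omega$ is a factorization algebra, and $\Phi$ is a $\Rep(H)$-linear functor to
$$\bM:=\Omega\on{-FactMod}.$$
Here $\Rep(H)$ acts on $\bM$ through $\Rep(T_H)$, and $\langle\eta\rangle$ is translation by $\eta x$. This defines $\PhiH:\bC\to\bM$. In particular,
\begin{equation}\label{e:linear}
\Phi_\mu(F\star V)\simeq\bigoplus_\eta\Phi_{\mu-\eta}(F)\otimes V(\eta).
\end{equation}

\sssec{}\label{sss:strata}
Stratify $\Conf_{\infty x}$ by the coefficient $\mu$ of $x$. The factorization maps are \'etale and preserve $\mu$, so restriction to strata and extension from strata make sense for factorization modules.

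The stratum $\mu$ is the disjoint union of the point $\mu x$ and of $\Conf$ for the curve $X-x$. A module on it is given by a complex $E$ at the point, and equals $E\otimes\Omega$ on the rest. Taking $E=\e$ and extending, we get objects $\CM^{\mu,!}$ and $\CM^{\mu,*}$ of $\bM$.

Thus $\RHom(\CM^{\mu,!},M)$ is the $!$-fiber $M_\mu$ of $M$ at $\mu x$, and $\RHom(M,\CM^{\mu,*})$ is dual to the $*$-fiber. If only finitely many $M_\mu$ are nonzero, then $M$ has a finite filtration with graded pieces $M_\mu\otimes\CM^{\mu,*}$.

\ssec{Statement of the theorem}

\sssec{}
When $\Omega$ is perverse, $\bM$ inherits the perverse t-structure. The irreducible objects of its heart are the middle extensions $\CM^{\mu,!*}$. Let $\bM^f$ be the full subcategory of finite extensions of their shifts. The renormalized category $\bM^{\on{ren}}$ is the ind-completion of $\bM^f$.

\begin{thm}\label{t:main}
The sheaf $\Omega$ is perverse, and $\PhiH$ restricts to an equivalence from the category of compact objects of $\bC$ to $\bM^f$. Hence the ind-extension of this restriction is an equivalence
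$$\Whit\underset{\Rep(H)}\otimes\Rep(T_H)\xrightarrow{\ \sim\ }\Omega\on{-FactMod}^{\on{ren}}.$$
\end{thm}

\section{Projective and injective Whittaker sheaves}\label{s:Hecke}

In this section we use the Hecke action to show that $\CW$ has enough projectives and injectives. The functor $\Phi$ does not appear.

\ssec{Convolution with a costandard object}

\begin{prop}\label{p:conv}
Let $\lambda,\nu\in\Lambda^+$ and $\gamma\in\Lambda_H^+$, and put $R=\RHom(\Delta_\nu,\nabla_\lambda\star V^\gamma)$.

\noindent{\em(a)} The complex $R$ lives in degrees $\ge0$. It vanishes unless $\nu\le\lambda+\gamma$, and it is $\e$ if $\nu=\lambda+\gamma$.

\noindent{\em(b)} For fixed $\gamma$ and $\lambda\gg0$, it lives in degree $0$ for all $\nu$.

\noindent{\em(c)} If $H^0(R)\ne0$, then $\|\nu-\gamma\|\le\|\lambda\|$.
\end{prop}

\sssec{}
Put $\eta=\lambda-\nu$ and $\gamma^*=-w_0\gamma$. Let $S^\eta\subset\Gr_G$ be the $N(\!(t)\!)$-orbit of $t^\eta$. Let $\chi^\nu$ be the local system on it given by the Whittaker character composed with $\on{Ad}_{t^\nu}$. Base change in the Hecke correspondence gives, as in \cite[Sect. 7]{FGV},
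\begin{equation}\label{e:conv}
H^i(R)^*\simeq H_c^{\langle\eta,2\check\rho\rangle-i}(S^\eta,\mathcal A\otimes\chi^\nu),
\end{equation}
where $\mathcal A$ is the twisted IC sheaf of $\overline{\Gr}{}^{\gamma^*}$. (Whether the gerbe and $\chi$ are inverted here makes no difference.)

For the \emph{untwisted} IC sheaf and $i=0$, the Casselman--Shalika formula \cite[Theorem 1]{FGV} identifies the right-hand side of \eqref{e:conv} with
\begin{equation}\label{e:CS}
\Hom_{\check G}(\check V^{\gamma^*}\otimes\check V^\nu,\check V^\lambda).
\end{equation}
Here the $\check V$'s are irreducible modules over the usual dual group $\check G$.

\begin{proof}[Proof of Proposition \ref{p:conv}]
A nonempty intersection $S^\eta\cap\Gr^\kappa$ has pure dimension $\langle\eta+\kappa,\check\rho\rangle$, see \cite[Theorem 3.2]{MV}. Hence the open orbit $\Gr^{\gamma^*}$ contributes to \eqref{e:conv} only for $i\ge0$, and the other orbits only for $i\ge1$. Moreover, $S^\eta\cap\overline{\Gr}{}^{\gamma^*}$ is empty unless $\eta\ge-\gamma$, and it is a point of the open orbit if $\eta=-\gamma$. This proves (a).

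For fixed $\gamma$, only finitely many $S^\eta$ meet $\overline{\Gr}{}^{\gamma^*}$. If $\lambda\gg0$, then $\chi^\nu$ is trivial on each of these intersections. The cohomology is then a Mirkovi\'c--Vilonen weight functor, which vanishes for $i\ne0$ (\cite[Theorem 3.5]{MV}, \cite{FL,Re}). This proves (b).

On $S^\eta\cap\Gr^{\gamma^*}$, the sheaf $\mathcal A$ is a shift of a rank one local system $\Psi$, the ratio of two trivializations of the gerbe. Its order $n$ is finite and invertible in $k$. If $H^0(R)\ne0$, then $\Psi\otimes\chi^\nu$ is generically trivial on some irreducible component. The same then holds for $(\chi^\nu)^{\otimes n}$. The latter is a translate of $\chi^\nu$ by an element of $T$, and $T$ preserves each component. So $\chi^\nu$ itself is generically trivial on that component.

By parity vanishing for the untwisted IC sheaf, such a component contributes to the top cohomology in the untwisted case. Thus \eqref{e:CS} is nonzero, that is, $\check V^\nu$ occurs in $\check V^\lambda\otimes\check V^\gamma$. Then $\nu-\gamma$ is a weight of $\check V^\lambda$, which gives (c).
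\end{proof}

\begin{cor}\label{c:ss}
The functors $-\star V^\gamma$ are t-exact. The object $L_\lambda\star V^\gamma$ is semisimple, and each of its constituents $L_\nu$ satisfies $\|\nu-\gamma\|\le\|\lambda\|$.
\end{cor}

\begin{proof}
Proposition \ref{p:conv}(a) and the Cousin filtration give left t-exactness. Right t-exactness follows by adjunction. The object $L_\lambda\star V^\gamma$ is a projective direct image of a middle extension on the Hecke correspondence, so it is semisimple by Sect. \ref{sss:DT}. A constituent $L_\nu$ therefore yields a nonzero map
$$\Delta_\nu\twoheadrightarrow L_\nu\hookrightarrow L_\lambda\star V^\gamma\hookrightarrow\nabla_\lambda\star V^\gamma,$$
and Proposition \ref{p:conv}(c) applies.
\end{proof}

\ssec{Constituents of costandard objects}\label{ss:proj}

\begin{prop}\label{p:bounded}
There is a constant $c$ such that $[\nabla_\nu:L_\lambda]\ne0$ implies $\|\nu-\lambda\|\le c$.
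\end{prop}

\begin{proof}
By Proposition \ref{p:conv}(a), restriction to the open stratum of the support gives a map
$$m_{\sigma,\gamma}:\nabla_\sigma\star V^\gamma\to\nabla_{\sigma+\gamma},\qquad\sigma\in\Lambda^+,\ \gamma\in\Lambda_H^+.$$
It is nonzero on $L_\sigma\star V^\gamma$. So its adjoint is nonzero on the socle of $\nabla_\sigma$, and is an embedding
\begin{equation}\label{e:embed}
\nabla_\sigma\hookrightarrow\nabla_{\sigma+\gamma}\star(V^\gamma)^*.
\end{equation}

We claim that for $\sigma\gg0$ the map $m_{\sigma,\gamma}$ is surjective for \emph{all} $\gamma$. Choose a finite set of generators of the monoid $\Lambda_H^+$. If $\gamma$ is a generator and $\sigma\gg0$, then by Proposition \ref{p:conv}(b) the Cousin filtration of $\nabla_\sigma\star V^\gamma$ is a filtration in $\CW$. The map $m_{\sigma,\gamma}$ is the projection onto its last quotient. If $\gamma=\gamma_1+\dots+\gamma_r$ is a sum of generators, we iterate and get a surjection
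$$\nabla_\sigma\star(V^{\gamma_1}\otimes\dots\otimes V^{\gamma_r})\twoheadrightarrow\nabla_{\sigma+\gamma}.$$
The summands of the tensor product other than $V^\gamma$ map to zero, for reasons of support. This proves the claim.

The set of these sufficiently dominant $\sigma$ has the form $\Sigma+\Lambda_H^+$ with $\Sigma$ finite, because $\e[\Lambda^+]$ is a finite module over the Noetherian ring $\e[\Lambda_H^+]$. Fix $\gamma_0\in\Lambda_H^+$ in this set, and put
$$A=\bigoplus_{\sigma\in\Sigma}\nabla_\sigma\star(V^{\gamma_0})^*.$$
Given $\nu\in\Lambda^+$, write $\nu+\gamma_0=\sigma+\gamma$ with $\sigma\in\Sigma$ and $\gamma\in\Lambda_H^+$. By \eqref{e:embed} and the claim,
$$\nabla_\nu\hookrightarrow\nabla_{\sigma+\gamma}\star(V^{\gamma_0})^*\twoheadleftarrow A\star V^\gamma.$$
The object $A$ does not depend on $\nu$. So Corollary \ref{c:ss} bounds $\|\lambda-\gamma\|$ for all constituents $L_\lambda$ of $\nabla_\nu$, uniformly in $\nu$. Finally, $\nu-\gamma=\sigma-\gamma_0$ is bounded too.
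\end{proof}

\begin{cor}\label{c:proj}
The category $\CW$ has enough projective and enough injective objects. Both classes are preserved by the functors $-\star V^\gamma$.
\end{cor}

\begin{proof}
Let $\Pi\subset\Lambda^+$ be a finite ideal that contains $\lambda$. In the corresponding Serre subcategory, $L_\lambda$ has a projective cover. This cover has a standard filtration in which $\Delta_\nu$ occurs $[\nabla_\nu:L_\lambda]$ times, for $\nu\in\Pi$. By Proposition \ref{p:bounded}, its length is bounded independently of $\Pi$. Hence the covers stabilize as $\Pi$ grows, and the stable value is projective in $\CW$.

Injective objects are obtained by duality. The last assertion holds because $-\star V^\gamma$ has exact adjoints.
\end{proof}

\section{Fibers of the Jacquet functor}\label{s:Jacquet}

The aim of this section is to express the fibers of $\Phi$, on projective and injective objects, through Hom spaces in $\CW$.

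\ssec{Verdier duality}

The map $\delta$ is the restriction to an open part of a base change of the diagonal of the smooth stack $\Bun_G$. So there is a Gysin map $\delta^*[-d]\to\delta^![d]$, compatible with smooth pullback, see \cite[Sect. 5.1]{BG}.

\begin{prop}\label{p:transv}\hfill

\noindent{\em(a)} For $F\in\CW$, the Gysin map $\delta^*(F\boxtimes\IC)[-d]\to\CK(F)$ is an isomorphism. Consequently $\BD\Phi(F)\simeq\Phi(\BD F)$.

\noindent{\em(b)} The sheaf $\CK(L_\lambda)$ is the middle extension of a rank one local system. The latter lives on the smooth locus where the $N$-reduction lies in the stratum $\lambda$ and the $B^-$-reduction is genuine.
\end{prop}

The second assertion of (a) follows from the first, since $v$ is proper. The remaining assertions are local on $\CZ$ in the smooth topology.

\sssec{Proof, Step 1: modifications at an auxiliary point}
Fix a $k$-point $z=(z_1,z_2)$ of $\CZ$, with underlying $G$-bundle $\CP$. Choose a point $y\ne x$ at which both reductions are genuine and transversal. Choose a rational function $t$ with a simple zero at $y$, and an integer $m$ with $H^1(X,\mathfrak g_\CP(my))=0$.

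Let $\CY_1\subset\BunN$ be a closed substack, given by bounds on the pole, that supports $F$. Put
$$\CY_2=\BunB,\qquad(K_1,F_1)=(N,F),\qquad(K_2,F_2)=(B^-,\IC).$$
For $j=1,2$, take a scheme $Y_j$, smooth over $\CY_j$, with a point over $z_j$. Shrink it so that near $Y_j\times y$ the universal reduction is a genuine $K_j$-bundle, and trivialize this bundle there.

Consider the following rational maps from $X$ to $K_j$:
\begin{itemize}
\item the element $c_1t^{-1}+\dots+c_mt^{-m}$ of each root subgroup of $K_j$;
\item for $j=2$, also the image of $1+c_1t^{-1}+\dots+c_mt^{-m}$ under each cocharacter in a basis of $\Lambda$.
\end{itemize}
Give each map its own parameters $c_i$, and multiply the maps together. We get a family $g_j$ over an affine space $U_j$, equal to $1$ at the origin. Its derivative identifies $T_0U_j$ with $t^{-m}\mathfrak k_j[\![t]\!]/\mathfrak k_j[\![t]\!]$, where $\mathfrak k_j=\on{Lie}K_j$.

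Replace $U_j$ by an \'etale neighborhood of $0$ over which the singular locus of $g_j$ has an open and closed part $D_j$, finite over $U_j$, with fiber $\{y\}$ at $0$. Regluing the $K_j$-bundle along $D_j$ by means of $g_j$ defines a map
$$a_j:Q_j\to\CY_j$$
on a neighborhood $Q_j$ of the base point in $Y_j\times U_j$. Let $p_j:Q_j\to Y_j\to\CY_j$ be the projection. Over $0\in U_j$ the map $a_j$ equals $p_j$. By the fiberwise criterion, $Q_j\to\CY_j\times U_j$ is smooth there, so we may assume that $a_j$ is smooth.

We have
\begin{equation}\label{e:equiv}
a_j^*F_j\simeq p_j^*F_j\otimes\mathcal L_j,
\end{equation}
with $\mathcal L_j$ a rank one local system. For $j=1$ this is the Whittaker condition. For $j=2$, the modification does not change the defect of the reduction. By the definition of $\mathcal G^T$, it also preserves the gerbe $\mathcal G^T\otimes(\mathcal G^G)^{-1}$ and its trivialization over $\Bun_{B^-}$. So $a_2^*\IC$ and $p_2^*\IC$ are the same shifted middle extension.

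\sssec{Proof, Step 2: transversality}
Write $Q$, $Y$, $\CY$, $a$, $p$ for the products over $j=1,2$. Let $\delta':Q'\to Q$ be the base change of $\delta$ along $a$. Then $Q'$ is a smooth neighborhood of $z$ in $\delta^{-1}(\CY)$, and it is open in $Q_1\times_{\Bun_G}Q_2$.

Near $y$ we have $\mathfrak g_\CP=\mathfrak n_\CP\oplus\mathfrak b^-_\CP$. Hence the map
$$T_0U_1\oplus T_0U_2\simeq\mathfrak g_\CP(my)/\mathfrak g_\CP\longrightarrow H^1(X,\mathfrak g_\CP)$$
is surjective, by the choice of $m$. This says that the fiber $U_1\times U_2$ of $Q\to Y$ is transversal to the diagonal of $\Bun_G$. So $Q'$ is smooth over $Y$ near the base point, of relative dimension $\dim(U_1\times U_2)-d$.

Thus $p$ and $p\circ\delta'$ are both smooth. By relative purity, the Gysin map of $\delta'$ is an isomorphism on every sheaf of the form $p^*(-)\otimes\mathcal L$ with $\mathcal L$ a local system. By \eqref{e:equiv}, the sheaf $a^*(F\boxtimes\IC)$ has this form. This proves (a).

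We also see that the pullback of $\CK(F)$ to $Q'$ is the pullback of $F\boxtimes\IC$ along the smooth map $p\circ\delta'$, tensored by a rank one local system; here both pullbacks are normalized to be t-exact. The modifications preserve the strata of $\CY_1$ and $\CY_2$, so (b) follows. \qed

\ssec{Very dominant costandard objects}

\sssec{}
Let $\beta\ge0$. Consider the part of $\CZ$ where the $N$-reduction lies in the stratum $\lambda$ and the divisor has degree $\lambda-\beta$. This is the usual Zastava space $v:Z^\beta\to X^\beta$ of \cite{BFGM}. Here $X^\beta$ is the space of effective colored divisors of degree $\beta$, and $\beta x\in X^\beta$ corresponds to the point $(\lambda-\beta)x$ of $\Conf_{\infty x}$.

The pullback of the gerbe from $X^\beta$ is trivialized where the $B^-$-reduction is genuine. Let $\IC_{Z^\beta}$ be the resulting twisted IC sheaf. The next result is due to \cite{BFGM}, and to \cite{Ly2} in the twisted case. Since \cite{Ly2} has narrower standing hypotheses than ours, we recall the proof in the Appendix.

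\begin{prop}\label{p:central}
The $!$-fiber of $v_*\IC_{Z^\beta}$ at $\beta x$ lives in degree $0$ and has dimension $\wp(\beta)$.
\end{prop}

\begin{cor}\label{c:deep}
For all $\lambda\in\Lambda^+$ we have $\Phi_\lambda(L_\lambda)=\Phi_\lambda(\nabla_\lambda)=\e$. For fixed $\beta\ge0$ and $\lambda\gg0$ we have $\Phi_{\lambda-\beta}(\nabla_\lambda)\simeq\e^{\wp(\beta)}$.
\end{cor}

\begin{proof}
By base change and Proposition \ref{p:transv}(b), $\Phi_{\lambda-\beta}(\nabla_\lambda)$ is the $!$-fiber at $\beta x$ of $v_*(\IC_{Z^\beta}\otimes\chi)$. For $\beta=0$ the space $Z^\beta$ is a point.

In general, the fiber of $v$ over $\beta x$ is $t^\lambda\cdot(S^0\cap\overline S{}^{-,-\beta})$, where $S^{-,\mu}$ denotes the $N^-(\!(t)\!)$-orbit of $t^\mu$. The scheme in parentheses has finite type and does not depend on $\lambda$. So $\chi$ is trivial on this fiber for $\lambda\gg0$, and Proposition \ref{p:central} applies.
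\end{proof}

\ssec{Arbitrary objects}

The Hecke property moves any question about fibers into the range of Corollary \ref{c:deep}.

\begin{lem}\label{l:two ways}
Fix $F\in\CW$ and $\mu\in\Lambda$. For $\gamma\gg0$, the complex
$$\bigoplus_{\beta\ge0}\Phi_{\mu+\beta}(F)^{\oplus\wp(\beta)}$$
has a finite filtration with graded pieces
$$\RHom(\Delta_{\mu+\beta+\gamma},F\star V^\gamma)^{\oplus\wp(\beta)},\qquad\beta\ge0.$$
\end{lem}

\begin{proof}
In both expressions, the term $\beta$ vanishes unless $\mu+\beta\le\lambda$ for some constituent $L_\lambda$ of $F$. So only a finite set of $\beta$ matters, and this set does not depend on $\gamma$.

We compute $\Phi_{\mu+\gamma}(F\star V^\gamma)$ in two ways. By \eqref{e:linear} and \eqref{e:Kostant}, it is the first complex. On the other hand, the Cousin filtration of $F\star V^\gamma$ gives it a filtration with graded pieces
$$\RHom(\Delta_{\mu+\beta+\gamma},F\star V^\gamma)\otimes\Phi_{\mu+\gamma}(\nabla_{\mu+\beta+\gamma}).$$
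The second factor is $\e^{\wp(\beta)}$ by Corollary \ref{c:deep}.
\end{proof}

\begin{cor}\label{c:exact}
The sheaf $\Omega$ is perverse, and $\Phi$ takes $\CW$ to the heart of $\bM$.
\end{cor}

\begin{proof}
By Lemma \ref{l:two ways} and Corollary \ref{c:ss}, all $\Phi_\mu(F)$ with $F\in\CW$ live in degrees $\ge0$.

Take $F=L_0$ and $\mu<0$. By Proposition \ref{p:conv}, the space $\Hom(\Delta_\nu,L_0\star V^\gamma)$ is $\e$ for $\nu=\gamma$ and is zero otherwise. So the lemma gives
$$\sum_{\beta\ge0}\wp(\beta)\dim H^0\Phi_{\mu+\beta}(L_0)\le\wp(-\mu).$$
The term $\beta=-\mu$ already equals $\wp(-\mu)$. Hence the term $\beta=0$ vanishes, and $\Phi_\mu(L_0)$ lives in degrees $\ge1$.

This holds for any choice of $x$. By factorization, the $!$-fiber of $\Omega$ at a divisor supported at $n$ points lives in degrees $\ge n$. Such divisors form a locus of dimension $n$, so $\Omega$ lives in perverse degrees $\ge0$. Proposition \ref{p:transv}(a), with the same bound for $q^{-1}$, shows that $\Omega$ is perverse.

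By Sect. \ref{sss:strata}, the $!$-restriction of $\Phi(F)$ to every stratum now lives in perverse degrees $\ge0$. The opposite bound on $\Phi(F)$ again follows by duality.
\end{proof}

\begin{cor}\label{c:fibers}
Let $I\in\CW$ be injective and $P\in\CW$ projective. The complexes $\Phi_\mu(I)$ and $\RHom(\Phi P,\CM^{\mu,*})$ live in degree $0$, and they vanish for all but finitely many $\mu$. For $\gamma\gg0$ we have, for all $\mu$ at once,
\begin{align*}
\dim\Phi_\mu(I)&=\dim\Hom(\Delta_{\mu+\gamma},I\star V^\gamma),\\
\dim\Hom(\Phi P,\CM^{\mu,*})&=\dim\Hom(P\star V^\gamma,\nabla_{\mu+\gamma}).
\end{align*}
\end{cor}

\begin{proof}
Since $I\star V^\gamma$ is injective, the graded pieces in Lemma \ref{l:two ways} live in degree $0$. Hence so does $\Phi_\mu(I)$. For fixed $\mu$ and $\gamma\gg0$ we obtain
$$\sum_{\beta\ge0}\wp(\beta)\Bigl(\dim\Phi_{\mu+\beta}(I)-\dim\Hom(\Delta_{\mu+\beta+\gamma},I\star V^\gamma)\Bigr)=0.$$
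As $\wp(0)=1$, descending induction on $\mu$ gives the first equality for each $\mu$ separately.

By Corollary \ref{c:ss}, its right-hand side vanishes for all $\gamma$ once $\|\mu\|>\|\lambda\|$ for every constituent $L_\lambda$ of $I$. This leaves finitely many $\mu$, so one bound on $\gamma$ serves for all of them.

By Proposition \ref{p:transv}(a) we have $\RHom(\Phi P,\CM^{\mu,*})\simeq\Phi_\mu(\BD P)$. The assertions about $P$ are therefore those about the injective object $\BD P$.
\end{proof}

\ssec{Irreducible objects}

\begin{prop}\label{p:irred}
The object $\Phi(L_\lambda)$ is a finite direct sum of irreducible factorization modules, one of which is $\CM^{\lambda,!*}$.
\end{prop}

\begin{proof}
Put $M=\Phi(L_\lambda)$. Its underlying perverse sheaf is semisimple, by Proposition \ref{p:transv}(b) and Sect. \ref{sss:DT}. So every map $\CM^{\mu,!}\to M$ factors through $\CM^{\mu,!*}$, and the socle of $M$ is
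$$S=\bigoplus_\mu\CM^{\mu,!*}\otimes H^0(M_\mu).$$
This sum is finite by Corollary \ref{c:fibers}, because an embedding of $L_\lambda$ in an injective $I$ gives $H^0(M_\mu)\subset\Phi_\mu(I)$. It contains $\CM^{\lambda,!*}$ by Corollary \ref{c:deep}.

The inclusion $S\subset M$ splits as a map of sheaves. Hence $H^0((M/S)_\mu)=0$ for all $\mu$. If $M/S$ were nonzero, this would fail for a stratum open in its support. So $M=S$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

For $A,B\in\CW$ and $\eta\in\Lambda_H$, the functor $\PhiH$ gives a map
\begin{equation}\label{e:compare}
\RHom_\bC(\ind A,\ind B\langle\eta\rangle)\to\RHom_\bM(\Phi A,\Phi B\langle\eta\rangle).
\end{equation}
Both sides live in degrees $\ge0$, by \eqref{e:HomC} and Corollary \ref{c:exact}. In this section we show that \eqref{e:compare} is an isomorphism and deduce Theorem \ref{t:main}.

\ssec{Injectivity}

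\begin{prop}\label{p:faithful}
The map \eqref{e:compare} is injective on $H^0$.
\end{prop}

\begin{proof}
Sum over $\eta$. The source becomes
$$\uHom(A,B)=\bigoplus_{V\in\on{Irr}(H)}\Hom(A,B\star V)\otimes V^*.$$
The group $H$ acts through the factors $V^*$. Composition is $H$-equivariant, since it is given by
$$(g\otimes\xi')\circ(f\otimes\xi)=\bigl((g\star V)\circ f\bigr)\otimes(\xi'\otimes\xi),\qquad f:A\to B\star V.$$

Source and target are left exact in $A$ and in $B$, and hence so is the kernel. We may thus assume that $A$ and $B$ are irreducible. Passing to $A\oplus B$, it suffices to treat the algebra $E=\uHom(A,A)$ for a semisimple object $A$. By Corollary \ref{c:ss}, this algebra is finite-dimensional.

\emph{Every nonzero $H$-stable ideal $J\subset E$ contains a nonzero idempotent of $\on{End}(A)$.} Indeed, $J$ contains $f\otimes V^*$ for some irreducible $V$ and some nonzero $f:A\to A\star V$. As $A$ and $A\star V$ are semisimple, there is $g:A\star V\to A$ such that $gf$ is a nonzero idempotent. Let $g':A\to A\star V^*$ be adjoint to $g$, and let $v_i$, $v_i^*$ be dual bases of $V$, $V^*$. Then
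$$gf=\sum_i(g'\otimes v_i)\circ(f\otimes v_i^*)\in J.$$

The radical of $E$ is $H$-stable and nilpotent, so it is zero. Thus $E$ is semisimple. The connected group $H$ fixes its finitely many central idempotents, so every two-sided ideal is $H$-stable. In particular, this holds for the kernel of our map. If the kernel were nonzero, it would contain a nonzero idempotent of $\on{End}(A)$, and $\Phi$ would kill some $L_\lambda$. This contradicts Corollary \ref{c:deep}.
\end{proof}

\ssec{The count}

\begin{prop}\label{p:count}
The map \eqref{e:compare} is an isomorphism if $A=P$ is projective and $B=I$ is injective.
\end{prop}

\begin{proof}
The source lives in degree $0$ by \eqref{e:HomC}. By Corollary \ref{c:fibers} and Sect. \ref{sss:strata}, the object $\Phi I\langle\eta\rangle$ has a finite filtration with graded pieces $\Phi_{\mu-\eta}(I)\otimes\CM^{\mu,*}$. By the same corollary, the target is then finite-dimensional and lives in degree $0$.

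For $\gamma\gg0$ we compute:
\begin{align*}
\dim\Hom(\Phi P,\Phi I\langle\eta\rangle)
&=\sum_\mu\dim\Hom(\Phi P,\CM^{\mu,*})\cdot\dim\Phi_{\mu-\eta}(I)\\
&=\sum_\nu\dim\Hom(P\star V^\gamma,\nabla_\nu)\cdot\dim\Hom(\Delta_\nu,I\star V^{\gamma+\eta})\\
&=\dim\Hom(P\star V^\gamma,I\star V^{\gamma+\eta})\\
&=\sum_{V\in\on{Irr}(H)}\dim\Hom(P,I\star V)\cdot[V\otimes V^\gamma:V^{\gamma+\eta}]\\
&\le\sum_{V\in\on{Irr}(H)}\dim\Hom(P,I\star V)\cdot\dim V(\eta).
\end{align*}
The second line is Corollary \ref{c:fibers}, applied with $\gamma$ to $P$ and with $\gamma+\eta$ to $I$; here $\nu=\mu+\gamma$. The third line is the Cousin filtration of $I\star V^{\gamma+\eta}$, and the fourth is adjunction. The last line is the standard bound of a tensor product multiplicity by a weight multiplicity.

By \eqref{e:HomC}, the last sum is the dimension of the source. The map is injective by Proposition \ref{p:faithful}, so it is bijective.
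\end{proof}

\ssec{End of the proof}

\sssec{Full faithfulness}
Fix $\eta$, and let $C(A,B)$ be the cone of \eqref{e:compare}. It lives in degrees $\ge-1$. Suppose that it lives in degrees $\ge n$ for all $A,B\in\CW$.

By Corollary \ref{c:proj}, there are exact sequences
$$0\to A'\to P\to A\to0,\qquad0\to B\to I\to B'\to0$$
in $\CW$, with $P$ projective and $I$ injective. Since $C(P,I)=0$, the complex $C(P,B)\simeq C(P,B')[-1]$ lives in degrees $\ge n+1$. The triangle
$$C(A',B)[-1]\to C(A,B)\to C(P,B)$$
shows that $C(A,B)$ does too. By induction, $C(A,B)=0$ for all $A$ and $B$.

The compact objects of $\bC$ are obtained from the objects $\ind A\langle\eta\rangle$ by shifts, cones and retracts. So $\PhiH$ is fully faithful on them.

\sssec{The essential image}
By Proposition \ref{p:irred}, the compact objects go to $\bM^f$. Their essential image is closed under cones, retracts and translations. By the same proposition, it contains $\CM^{\lambda,!*}\langle\eta\rangle=\CM^{\lambda+\eta,!*}$ for all $\lambda\in\Lambda^+$ and $\eta\in\Lambda_H$. Since $\Lambda^++\Lambda_H=\Lambda$, it is all of $\bM^f$.

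Together with Corollary \ref{c:exact}, this proves Theorem \ref{t:main}. \qed

\appendix

\section{The central fiber of the Zastava space}

Here we prove Proposition \ref{p:central}. The geometry used, and the argument itself, are those of \cite{BFGM}; see \cite{Ly2} for the twisted case.

\ssec{The lowest degree}

\sssec{}
Put $\CU^\beta=v_*\IC_{Z^\beta}$, and assume $\beta\neq 0$. The sheaves $\CU^\beta$ factorize, and they are \'etale-local on $X$. So the fiber in question does not depend on $x$. We may therefore shrink $X$ and take $x$ to be a general point.

\sssec{}
The fiber of $v$ over $\beta x$ is the union of the pieces $S^0\cap S^{-,\beta'-\beta}$ for $0\le\beta'\le\beta$. The piece $\beta'$ has pure dimension, equal to half that of the smooth locus in $Z^\beta$ where the $B^-$-reduction has defect exactly $\beta'x$.

The $!$-restriction of $\IC_{Z^\beta}$ to this locus is lisse. For $\beta'\ne0$ it lives in perverse degrees $\ge2$. Indeed, the middle extension property gives degrees $\ge1$ on the union of these loci over all $x\in X$, and restriction to a general $x$ adds one more.

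So the pieces with $\beta'\ne0$ contribute to the $!$-fiber of $\CU^\beta$ in degrees $\ge2$, and the open piece contributes in degrees $\ge0$. The group $H^0$ has a basis indexed by those components of $S^0\cap S^{-,-\beta}$ on which the trivializations of the gerbe along the two orbits generically agree.

\sssec{}
Translate by $t^\gamma$, where $\gamma\in\Lambda_H^+$ and $\gamma\gg0$. The components of $S^0\cap S^{-,-\beta}$ become dense open parts of the Mirkovi\'c--Vilonen cycles in $\Gr^\gamma\cap S^{-,\gamma-\beta}$. The condition becomes agreement of the trivializations along $\Gr^\gamma$ and $S^{-,\gamma-\beta}$. By the metaplectic Satake equivalence, such cycles index a basis of $V^\gamma(\gamma-\beta)$. So $\dim H^0=\wp(\beta)$, by \eqref{e:Kostant}.

\ssec{The higher degrees}

\sssec{}
A one-parameter subgroup of $T$ contracts $Z^\beta$ onto the section $s:X^\beta\to Z^\beta$ of maximal defect. Hence $\CU^\beta\simeq s^*\IC_{Z^\beta}$. This complex lives in perverse degrees $\le-1$. By Braden's theorem \cite{Br}, it is a direct sum of shifted irreducible perverse sheaves.

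Consider first a summand supported on the main diagonal $X\subset X^\beta$. After shrinking $X$, it is lisse there. Since it lives in perverse degrees $\le-1$, its $!$-fibers live in degrees $\le0$. We saw that they live in degrees $\ge0$. So the summand is $\mathcal E\otimes\omega_X$, where $\mathcal E$ is a twisted local system and $\omega_X$ is the dualizing complex. It can occur only if $\wp(\beta)\ne0$, and then $\beta\in\Lambda_H$.

\sssec{}
Now take any irreducible summand, and let $\sum_{j\in J}\beta_jx_j$ be a general point of its support. By factorization, near this point it is a summand of an external product of diagonal summands $\mathcal E_j\otimes\omega_X$ of the $\CU^{\beta_j}$.

The factorization isomorphism of the gerbe has monodromy $b(\beta_j,\beta_{j'})$ around the diagonal $x_j=x_{j'}$. This is trivial, since $\beta_j\in\Lambda_H$. So the external product extends to $X^J$ as a twisted local system tensored by $\omega_{X^J}$. Our summand is then a summand of the direct image of this extension under the finite map $X^J\to X^\beta$. The $!$-fibers of such a direct image live in degree $0$. \qed

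\end{document}
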